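\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc]{appendix}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmm}{\mathbf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Almost global regularity and finite time blow-up of solutions to three dimensional compressible Navier--Stokes equations with only horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper settles the small data problem for the three-dimensional isentropic compressible Navier--Stokes equations whose viscous force is $\mu\Delta_h\bv$ alone. Small solutions are known to be global if a term $\nabla\dv\bv$ is added, and also in the incompressible case. We prove that this fails for the present system. Every nontrivial smooth compactly supported perturbation of the rest state with nonnegative total mass, however small, has a finite lifespan. In the other direction, horizontal heat kernel estimates in mixed norms, combined with a normal form that prevents a loss of vertical derivatives, show that localized perturbations of size $\delta$ stay smooth up to time $e^{c/\delta}$. Under an explicit sign condition on the data we obtain the matching upper bound $e^{C/\delta}$. As consequences, the data with finite lifespan are dense in Sobolev spaces, and no global uniform regularity estimate can hold when the vertical viscosity and the coefficient of $\nabla\dv\bv$ vanish together.
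\end{abstract}

\tableofcontents

\section{Introduction}

In models of the atmosphere and the ocean, the horizontal eddy viscosity exceeds the vertical one by several orders of magnitude \cite{Ped}. For a compressible fluid this leads to the system
\begin{equation}\label{eps}
\left\{\begin{array}{ll}
\p_t\rho+\dv(\rho\bv)=0&\text{in }\R^3,\\
\rho(\p_t\bv+\bv\cdot\nabla\bv)-(\mu\Delta_h+\varepsilon_1\p_3^2)\bv-\varepsilon_2\nabla\dv\bv+\nabla P=0&\text{in }\R^3.
\end{array}\right.
\end{equation}
Here $\rho>0$ is the density, $\bv\in\R^3$ is the velocity, $\Delta_h=\p_1^2+\p_2^2$, $\mu>0$ and $\varepsilon_1,\varepsilon_2\ge0$. The pressure is $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. If only the horizontal viscosity is kept, \eqref{eps} becomes
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\p_t\rho+\dv(\rho\bv)=0&\text{in }\R^3,\\
\rho(\p_t\bv+\bv\cdot\nabla\bv)-\mu\Delta_h\bv+\nabla P=0&\text{in }\R^3,\\
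(\rho,\bv)|_{t=0}=(\rho_0,\bv_0)&\text{in }\R^3.
\end{array}\right.
\end{equation}
Our goal is to decide whether small perturbations of $(1,\mathbf 0)$ generate global smooth solutions of \eqref{NS}, and to determine how long such solutions live.

\medskip
\textbf{Related literature}: We recall the work on partial dissipation first, and then the work on singularities.

With full viscosity, the rest state is globally stable by Matsumura and Nishida \cite{MN}. For the incompressible equations, horizontal viscosity alone gives global small solutions \cite{CDGG,Paicu}, whose decay is described in \cite{JWY,XZ}. The closest compressible result is due to Feng, Hong, Wang and Wu \cite{FHWW1}. They proved global existence for \eqref{eps} with $\varepsilon_1=0$ and $\varepsilon_2>0$, for small data in $H^N$, $N\ge3$, and later treated heat-conducting gases in $H^2$ \cite{FHWW2}. Gao, Peng, Wu and Yao \cite{GPWY} obtained global estimates in the half space that are uniform as $\varepsilon_1\to0$ with $\varepsilon_2$ fixed. A magnetic field is included in \cite{GHPW}. For compressible MHD with full viscosity, Gao, Wu and Xie \cite{GWX} showed that the vertical resistivity can be removed globally in time. All these compressible results use the dissipation of $\dv\bv$. To our knowledge, the case $\varepsilon_1=\varepsilon_2=0$ has remained open.

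For the Euler equations ($\mu=0$), Sideris \cite{S85} proved small data blow-up by combining averages over half spaces with finite propagation speed; see \cite{S26} for weak solutions. For irrotational flow he proved a lower bound $e^{c/\delta}$ for the lifespan \cite{S91}. The upper bound $e^{C/\delta}$ is due to Jin and Zhou \cite{JZ} and to Lai and Schiavone \cite{LS}. These upper bounds use that the solution has compact support, which horizontal viscosity destroys. For viscous gases, the blow-up results of Xin \cite{Xin} and of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} concern vacuum or large data. Collot, Ghoul and Masmoudi \cite{CGM} constructed singular solutions of the scalar Burgers equation with transverse viscosity.

\medskip
\textbf{Notations}: We write $a=\rho-1$, $\bmm=\rho\bv$, $x=(x_h,x_3)$, $\Lambda_h=(-\Delta_h)^{1/2}$, $\la t\ra=1+t$ and $\ell(t)=\ln(e+t)$. The relation $A\lesssim B$ means $A\le CB$. The mixed norms are
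\[
\|f\|_{p,k}=\big\|\,\|f(x_h,\cdot)\|_{H^k(\R)}\big\|_{L^p(\R^2)} .
\]
Let $N\ge4$, $(a_0,\bv_0)\in H^N$ and $\inf\rho_0>0$. Then \eqref{NS} has a unique maximal solution $(a,\bv)\in C([0,T^*);H^N)$ with density bounded below on compact time intervals. If its \emph{lifespan} $T^*$ is finite, then
\begin{equation}\label{crit}
\limsup_{t\uparrow T^*}\big(\|(a,\bv)(t)\|_{W^{2,\infty}}+\|1/\rho(t)\|_{L^\infty}\big)=\infty
\end{equation}
(see Section \ref{s21}). In particular, $T^*$ does not depend on $N$. By a \emph{strong solution} on $[0,T]$ we mean any solution with $(a,\bv)\in L^\infty(0,T;H^2)$ and $\inf\rho>0$. The equations then give $\p_t(a,\bv)\in L^\infty(0,T;L^2)$, so that $(a,\bv)\in C([0,T];L^\infty)$.

Our first result shows that small solutions exist for an exponentially long time.

\begin{theo}[Almost global existence and decay rates]\label{Th1}
Let $N\ge38$. There are positive constants $\delta_0,c_0,C$, depending only on $\mu,\gamma,N$, with the following property. If $0<\delta\le\delta_0$ and
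\begin{equation}\label{small}
\|(a_0,\bv_0)\|_{H^N}+\sum_{|\alpha|\le4}\|\p^\alpha(a_0,\bv_0)\|_{1,0}\le\delta,
\end{equation}
then $T^*>e^{c_0/\delta}$, and for $0\le t\le e^{c_0/\delta}$,
\[
\|(a,\bv)\|_{H^N}+\la t\ra^{\frac12}\|(a,\bv)\|_{L^2}+\la t\ra\big(\|\nabla_h(a,\bv)\|_{L^2}+\|(a,\bv)\|_{W^{1,\infty}}\big)\le C\delta .
\]
\end{theo}

These solutions are in general not global. For $r\in\R$, set
\[
Q^+(r)=\int_{\{x_3>r\}}(a_0+\rho_0v_{0,3})\dd x,\qquad Q^-(r)=\int_{\{x_3<r\}}(a_0-\rho_0v_{0,3})\dd x .
\]

\begin{theo}[Finite time blow-up]\label{Th2}
Let $(a_0,\bv_0)\in C_c^\infty(\R^3)$ and $\rho_0=1+a_0>0$.
\begin{itemize}
\item[(i)] Suppose that $Q^+(r)>0$ or $Q^-(r)>0$ for some $r$. Then there is $T_1<\infty$ such that \eqref{NS} has no strong solution on $[0,T_1]$. In particular, $T^*\le T_1$.
\item[(ii)] Suppose that $\int_{\R^3}a_0\dd x\ge0$ and $(a_0,\bv_0)\not\equiv0$. Then $T^*<\infty$.
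\end{itemize}
\end{theo}

\begin{rema}
The size of the data plays no role. For example, $\rho_0\equiv1$ and any nonzero $\bv_0\in C_c^\infty$ give $T^*<\infty$. Thus the hypothesis $\varepsilon_2>0$ in \cite{FHWW1} cannot be dropped.
\end{rema}

The lower and upper bounds for the lifespan have the same order.

\begin{theo}[Sharp lifespan]\label{Th3}
Let $(a_1,\bv_1)\in C_c^\infty(\R^3)$, and suppose that for some $r$
\[
\int_{\{x_3>r\}}(a_1+v_{1,3})\dd x>0\qquad\text{or}\qquad\int_{\{x_3<r\}}(a_1-v_{1,3})\dd x>0 .
\]
Then there are $c,C>0$ such that, for all small $\delta>0$, the lifespan for the data $(a_0,\bv_0)=\delta(a_1,\bv_1)$ satisfies
\[
e^{c/\delta}\le T^*\le e^{C/\delta}.
\]
\end{theo}

\begin{coro}[Dense blow-up and failure of uniform regularity]\label{Co}
(i) For every $N\ge4$, the data with $T^*<\infty$ are dense in $\{(a_0,\bv_0)\in H^N:\inf\rho_0>0\}$.

(ii) Let the data and $T_1$ be as in Theorem \ref{Th2} (i). If $(\rho^\varepsilon,\bv^\varepsilon)$ are strong solutions of \eqref{eps} on $[0,T_1]$ with these data, then
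\[
\sup_{0\le t\le T_1}\big(\|(\rho^\varepsilon-1,\bv^\varepsilon)\|_{H^2}+\|1/\rho^\varepsilon\|_{L^\infty}\big)\longrightarrow\infty\qquad\text{as }(\varepsilon_1,\varepsilon_2)\to(0,0).
\]
\end{coro}

\begin{rema}
We do not describe the singularity beyond \eqref{crit}. Theorem \ref{Th2} leaves open the data of negative mass for which $Q^\pm\le0$ everywhere. The index $38$ is not optimized.
\end{rema}

We now describe the difficulties and how we deal with them.

\medskip
\textbf{Step 1: Analysis of the critical nonlinearity.}
A sound wave travelling vertically is damped only by horizontal spreading. A model for it is $\p_tw+w\p_3w=\Delta_hw$. Here $-\p_3w$ solves a quadratic heat equation in two variables, which is the critical Fujita case \cite{Hay}. This suggests the time scale $e^{C/\delta}$. The model serves only as motivation.

\medskip
\textbf{Step 2: Analysis of almost global regularity.}
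We start from the key idea in the decay analysis of \cite{GWX}. The variable $x_3$ is kept in $L^2$, the horizontal heat kernel is used from $L^1_{x_h}L^2_{x_3}$ to $L^2$, and vertical derivatives are placed on the data and the sources. The sources are then bounded by anisotropic product estimates and by interpolation with a bounded high order energy.

In \cite{GWX} there is room for a small loss in the time exponent. Here the sources decay exactly like $t^{-1}$, and any such loss would leave only a polynomial lifespan. Moreover, the vertical transport term costs one derivative. We therefore remove the coupling between different vertical speeds by a normal form, at the highest vertical order for which sharp decay is needed. The transport term then stays on the left-hand side, where Kato's inequality \cite{Kato} controls the $L^1_{x_h}H^2_{x_3}$ norm with no loss. Keeping the vertical transport in the evolution is also a device of \cite{FHWW2}, where it is applied to the shear mode.

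\medskip
\textbf{Step 3: Analysis of blow-up.}
Strong solutions still propagate with speed at most one in $x_3$. As in \cite{S85,JZ}, we test the equations with a convex function of $x_3-t$ and use the convexity of the pressure. In place of horizontal compact support we use a parabolic cutoff, following \cite{Zh,IS}. The cutoff spoils the convexity of the test function. We stretch it horizontally by a large factor, so that the resulting errors are small by the basic energy identity alone. In the borderline case of zero mass, this forces a global solution to come to rest in finite time, and a backward uniqueness lemma finishes the proof.

\medskip
Section \ref{S2} proves Theorem \ref{Th1}, and Section \ref{S3} proves Theorem \ref{Th2}. Theorem \ref{Th3} and Corollary \ref{Co} follow in Section \ref{S4}. Appendix \ref{App} contains the product and interpolation inequalities.

\section{Almost global regularity estimate}\label{S2}

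\subsection{Reformulation and energy estimate}\label{s21}
Put $\theta=(\gamma-1)/2$ and $\sigma=(\rho^\theta-1)/\theta$. Then \eqref{NS} reads
\begin{equation}\label{sym}
\p_t\sigma+\bv\cdot\nabla\sigma+(1+\theta\sigma)\dv\bv=0,\qquad
\p_t\bv+\bv\cdot\nabla\bv+(1+\theta\sigma)\nabla\sigma=\frac\mu\rho\Delta_h\bv .
\end{equation}
Let $w_\pm=(v_3\pm\sigma)/\sqrt2$ and $W=(w_+,w_-,v_1,v_2)$, so that $|W|^2=\sigma^2+|\bv|^2$. In these unknowns the vertical transport is diagonal:
\begin{equation}\label{W}
\p_tW+\mathcal AW=\mathcal N:=-b\,\p_3W+G,\qquad \mathcal A=\mathcal D+\mathcal B,\qquad\mathcal D=S\p_3-\nu\Delta_h .
\end{equation}
The coefficients are
\begin{gather*}
S=\operatorname{diag}(1,-1,0,0),\qquad\nu=\operatorname{diag}(\tfrac\mu2,\tfrac\mu2,\mu,\mu),\qquad b=\operatorname{diag}(v_3+\theta\sigma,\,v_3-\theta\sigma,\,v_3,\,v_3),\\
\mathcal BW=\Big(\tfrac1{\sqrt2}\dv_h\bv_h-\tfrac\mu2\Delta_hw_-,\ -\tfrac1{\sqrt2}\dv_h\bv_h-\tfrac\mu2\Delta_hw_+,\ \tfrac1{\sqrt2}\nabla_h(w_+-w_-)\Big).
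\end{gather*}
The term $G$ is a finite sum of products $\Phi(W)\nabla_hW$ and $\Phi(W)\nabla_h^2W$. Throughout, $\Phi$ denotes a smooth function with $\Phi(0)=0$.

\begin{lemm}\label{Len}
Let $N\ge4$. While $\rho$ takes values in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}\|W\|_{H^N}^2+c\|\nabla_h\bv\|_{H^N}^2\lesssim\big(\|\nabla W\|_{L^\infty}+\|\nabla W\|_{L^\infty}^2+\|\Delta_h\bv\|_{L^\infty}\big)\|W\|_{H^N}^2 .
\end{equation}
\end{lemm}
\begin{proof}
Apply $\p^\alpha$, $|\alpha|\le N$, to \eqref{sym} and test with $\p^\alpha(\sigma,\bv)$. By symmetry and \eqref{moser}, the first order terms contribute $O(\|\nabla W\|_{L^\infty}\|W\|_{H^N}^2)$. The viscous term gives
\[
-\mu\int\rho^{-1}|\nabla_h\p^\alpha\bv|^2-\mu\int(\nabla_h\rho^{-1}\cdot\nabla_h\p^\alpha\bv)\cdot\p^\alpha\bv+\mu\int[\p^\alpha,\rho^{-1}]\Delta_h\bv\cdot\p^\alpha\bv .
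\]
By \eqref{moser}, the last two integrals are bounded by
\[
C\big(\|\nabla W\|_{L^\infty}\|\nabla_h\bv\|_{H^N}+\|\Delta_h\bv\|_{L^\infty}\|W\|_{H^N}\big)\|W\|_{H^N}.
\]
Sum over $\alpha$ and use Young's inequality.
\end{proof}

The same computation applies to the Friedrichs mollification of \eqref{sym}, and its $L^2$ version applies to differences of solutions. The local theory stated in the introduction, including \eqref{crit}, follows by the standard construction \cite[Chapter 2]{Majda}. We omit these routine details.

\subsection{Decay rates of the linear operator}
For $\xi\ne0$, let $\beta=\mu|\xi_h|^2$ and $d=i\xi\cdot\hat\bv/|\xi|$. Take as unitary coordinates $(\hat\sigma,d)$ and the two components of $\hat\bv$ orthogonal to $\xi$. The symbol of $\mathcal A$ is then
\begin{equation}\label{symb}
\operatorname{diag}(A_\xi,\beta,\beta),\qquad A_\xi=\begin{pmatrix}0&|\xi|\\-|\xi|&\beta\end{pmatrix}.
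\end{equation}

\begin{lemm}\label{Llin}
For $r\in\{0,\frac32\}$ and $t\ge0$,
\[
\|\Lambda_h^re^{-t\mathcal A}f\|_{2,2}\lesssim\min\big\{\la t\ra^{-\frac{1+r}2}\|f\|_{1,2},\ \la t\ra^{-\frac r2}\|f\|_{2,2}\big\}+e^{-ct}\|f\|_{H^4}.
\]
\end{lemm}
\begin{proof}
Let $\kappa=\beta|\xi|/(|\xi|^2+\beta^2)\le\frac12$. Along the flow generated by $-A_\xi$,
\[
\frac{\mathrm d}{\mathrm dt}(|\hat\sigma|^2+|d|^2)=-2\beta|d|^2,\qquad
\frac{\mathrm d}{\mathrm dt}\operatorname{Re}(\hat\sigma\bar d)\ge\frac{|\xi|}2|\hat\sigma|^2-\frac{|\xi|^2+\beta^2}{|\xi|}|d|^2 .
\]
Hence
\[
\frac{\mathrm d}{\mathrm dt}\big(|\hat\sigma|^2+|d|^2-\kappa\operatorname{Re}(\hat\sigma\bar d)\big)\le-\beta|d|^2-\frac{\kappa|\xi|}2|\hat\sigma|^2 .
\]
Since $\beta\ge\kappa|\xi|\ge\beta/(1+\mu^2|\xi_h|^2)$, the symbol of $e^{-t\mathcal A}$ is bounded by $Ce^{-c\min\{|\xi_h|^2,1\}t}$.

The region $|\xi_h|\ge1$ gives the exponential term. On $|\xi_h|\le1$, the function $|\xi_h|^re^{-c|\xi_h|^2t}$ has $L^2$ norm $O(\la t\ra^{-(1+r)/2})$ and $L^\infty$ norm $O(\la t\ra^{-r/2})$. The horizontal Fourier transform of $f$ is bounded in $L^\infty_{\xi_h}H^2_{x_3}$ by $\|f\|_{1,2}$. Plancherel's theorem now gives both bounds.
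\end{proof}

\subsection{Estimate of the lower order norms}
Fix $N\ge38$ and $T<T^*$, and assume \eqref{small}. Since $\sigma_0=a_0+a_0\Phi(a_0)$, \eqref{a1} shows that $W_0$ satisfies \eqref{small} with $C\delta$ in place of $\delta$. Define
\begin{gather*}
\|f\|_{X_k}^2=\sup_{t\le T}\Big(\la t\ra\|f(t)\|_{2,k}^2+\la t\ra^{-1}\int_0^t\la s\ra^2\|\nabla_hf(s)\|_{2,k}^2\dd s\Big),\\
M_1=\sup_{t\le T}\Big(\|W\|_{H^N}+\la t\ra^{\frac12}\|W\|_{2,2}+\la t\ra^{\frac54}\|\Lambda_h^{3/2}W\|_{2,2}\Big),\qquad M=M_1+\|W\|_{X_3}.
\end{gather*}
We make the a priori assumption
\begin{equation}\label{apriori}
M\ell(T)\le\epsilon_0
\end{equation}
with a small constant $\epsilon_0\le1$; in particular $\frac12\le\rho\le2$. Set
\[
\Gamma=\delta+M^{\frac32}\ell(T)^{\frac12},
\]
and note that $M^2\ell(T)\le\Gamma$. We shall prove that $M\lesssim\Gamma$.

Interpolating $H^6$ between $L^2$ and $H^{36}$ gives
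\begin{equation}\label{d1}
\|W\|_{H^6}\lesssim M_1\la t\ra^{-\frac5{12}},\qquad\|\Lambda_h^{3/2}W\|_{H^6}\lesssim M_1\la t\ra^{-\frac{25}{24}} .
\end{equation}
By \eqref{a3}, \eqref{d1} and the definition of $M_1$,
\begin{gather}
\|\nabla_hW\|_{H^6}+\|W\|_{W^{5,\infty}}\lesssim M_1\la t\ra^{-\frac56},\label{d2}\\
\|W\|_{\infty,2}+\|\nabla_hW\|_{2,2}+\|W\|_{W^{1,\infty}}+\|\nabla_h^2W\|_{H^5}\lesssim M_1\la t\ra^{-1}.\label{d3}
\end{gather}
In particular,
\begin{equation}\label{d4}
\|W\|_{X_2}+\|\nabla_hW\|_{X_3}+\|\nabla_h^2W\|_{X_3}\lesssim M_1 .
\end{equation}

We call $\tilde G$ a \emph{subcritical term} if it is a finite sum of products $\p^\alpha\Phi(W)\,\p^{\alpha'}\nabla_hW$ with $|\alpha|,|\alpha'|\le3$. For such a term, \eqref{a1}, \eqref{d1} and \eqref{d2} give
\begin{equation}\label{sub}
\begin{aligned}
\|\tilde G\|_{1,2}&\lesssim\|W\|_{H^5}\|\nabla_hW\|_{H^5}\lesssim M^2\la t\ra^{-\frac54},\\
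\|\tilde G\|_{2,2}&\lesssim\|W\|_{W^{5,\infty}}\|\nabla_hW\|_{H^5}\lesssim M^2\la t\ra^{-\frac53}.
\end{aligned}
\end{equation}

\begin{lemm}\label{Llow}
Under \eqref{apriori}, we have $M_1\lesssim\Gamma$.
\end{lemm}
\begin{proof}
By \eqref{en} and \eqref{d3}, $\|W\|_{H^N}^2\lesssim\delta^2+M^3\ell(T)$.

The term $G$ is subcritical, and $\|\p_3W\|_{2,2}\lesssim M\la t\ra^{-1/2}$. Therefore \eqref{a1}, \eqref{d3} and \eqref{sub} yield
\[
\|\mathcal N\|_{1,2}\lesssim M^2\la t\ra^{-1},\qquad\|\mathcal N\|_{2,2}\lesssim M^2\la t\ra^{-\frac32}.
\]
Also $\|\mathcal N\|_{H^4}\lesssim\|W\|_{W^{4,\infty}}\|W\|_{H^6}\lesssim M^2\la t\ra^{-5/4}$. In Duhamel's formula, use the first bound of Lemma \ref{Llin} for $s\le t/2$ and the second for $s\ge t/2$. For $r\in\{0,\frac32\}$ we get
\begin{align*}
\|\Lambda_h^rW(t)\|_{2,2}\lesssim{}&\delta\la t\ra^{-\frac{1+r}2}+M^2\la t\ra^{-\frac{1+r}2}\int_0^{t/2}\la s\ra^{-1}\dd s+M^2\int_{t/2}^t\la t-s\ra^{-\frac r2}\la s\ra^{-\frac32}\dd s\\
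&+M^2\int_0^te^{-c(t-s)}\la s\ra^{-\frac54}\dd s\\
\lesssim{}&\big(\delta+M^2\ell(T)\big)\la t\ra^{-\frac{1+r}2}.\qedhere
\end{align*}
\end{proof}

\subsection{Estimate of the third order vertical derivative}
It remains to bound $\|\p_3W\|_{X_2}$. Duhamel's formula would require the sharp decay of $\p_3^4W$, which we do not have. We use instead the following form of Schonbek's Fourier splitting \cite{Sch}. Let $P_t$ be the Fourier projection onto $\{\mu\la t\ra|\xi_h|^2\le8\}$.

\begin{lemm}\label{Lsp}
Suppose that for $0\le t\le T$
\[
\frac{\mathrm d}{\mathrm dt}\|f\|_{2,k}^2+\frac\mu2\|\nabla_hf\|_{2,k}^2\le q(t),\qquad\int_0^t\la s\ra^2q(s)\dd s\le H^2\la t\ra ,
\]
and $\|f(0)\|_{2,k}+\la t\ra^{1/2}\|P_tf(t)\|_{2,k}\le H$. Then $\|f\|_{X_k}\lesssim H$.
\end{lemm}
\begin{proof}
By Plancherel's theorem, $2\la t\ra\|f\|_{2,k}^2\le2H^2+\frac\mu4\la t\ra^2\|\nabla_hf\|_{2,k}^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\big(\la t\ra^2\|f\|_{2,k}^2\big)+\frac\mu4\la t\ra^2\|\nabla_hf\|_{2,k}^2\le\la t\ra^2q+2H^2 .
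\]
Integrate and divide by $\la t\ra$.
\end{proof}

\subsubsection{The normal form}
The entry $\mathcal B_{jl}$ vanishes whenever $S_j=S_l$. Define $\mathcal K_{jl}=\mathcal B_{jl}/(S_j-S_l)$ if $S_j\ne S_l$, and $\mathcal K_{jl}=0$ otherwise. Then $[S,\mathcal K]=\mathcal B$. Like $\mathcal B$, the operator $\mathcal K$ has constant coefficients and consists of horizontal derivatives of orders one and two. From $(\p_t+\mathcal D)W=\mathcal N-\mathcal BW$ we obtain
\begin{align*}
(\p_t+\mathcal D)\p_3W&=\p_3\mathcal N-\mathcal B\p_3W,\\
(\p_t+\mathcal D)\mathcal KW&=\mathcal K\mathcal N+\mathcal B\p_3W+\mathcal RW,\qquad\mathcal R:=-\mathcal K\mathcal B-[\nu,\mathcal K]\Delta_h .
\end{align*}
The terms $\mathcal B\p_3W$ cancel in the sum. The operator $\mathcal R$ consists of horizontal derivatives of orders two to four. Define $Z$ and $Y$ by
\begin{equation}\label{YZ}
(\p_t+\mathcal D)Z=\mathcal RW,\quad Z(0)=0,\qquad\quad Y=\p_3W+\mathcal KW-Z .
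\end{equation}
Then $(\p_t+\mathcal D)Y=(\p_3+\mathcal K)\mathcal N$. Substituting $\p_3^2W=\p_3Y+\p_3Z-\mathcal K\p_3W$ gives
\begin{equation}\label{Y}
\p_tY+(S+b)\p_3Y-\nu\Delta_hY=\mathcal F:=-b\,\p_3Z-\p_3b\,\p_3W+\tilde G .
\end{equation}
Here $\tilde G=b\mathcal K\p_3W+\p_3G+\mathcal K\mathcal N$. This term is subcritical, because $\mathcal K$ has no zero order part. The left-hand side of \eqref{Y} is diagonal.

\subsubsection{Estimates of $Z$ and $Y$}
\begin{lemm}\label{LZ}
We have $\|Z\|_{X_2}\lesssim M_1$ and $\|Z\|_{X_3}\lesssim M$.
\end{lemm}
\begin{proof}
Write $\mathcal RW=\sum_{i,j\le2}\p_i\p_jF_{ij}$, where the $F_{ij}$ are linear combinations of $W$, $\nabla_hW$ and $\nabla_h^2W$. By \eqref{d4}, $\|F\|_{X_2}\lesssim M_1$ and $\|F\|_{X_3}\lesssim M$. For $k=2,3$, the energy estimate gives
\[
\frac{\mathrm d}{\mathrm dt}\|Z\|_{2,k}^2+\frac\mu2\|\nabla_hZ\|_{2,k}^2\lesssim\|\nabla_hF\|_{2,k}^2 .
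\]
The semigroup $e^{-t\mathcal D}$ is a contraction for $\|\cdot\|_{2,k}$ and commutes with horizontal Fourier multipliers. So
\[
\|P_tZ(t)\|_{2,k}\lesssim\la t\ra^{-1}\int_0^t\|F\|_{2,k}\dd s\lesssim\la t\ra^{-\frac12}\|F\|_{X_k}.
\]
Lemma \ref{Lsp} gives $\|Z\|_{X_k}\lesssim\|F\|_{X_k}$.
\end{proof}

\begin{lemm}\label{LY}
Under \eqref{apriori}, we have $\|Y\|_{X_2}\lesssim\Gamma$.
\end{lemm}
\begin{proof}
By \eqref{YZ}, \eqref{d4} and Lemma \ref{LZ}, $\|Y\|_{2,2}\lesssim M\la t\ra^{-1/2}$. By \eqref{a1}, \eqref{a2} and \eqref{sub},
\begin{align*}
\|\mathcal F\|_{1,2}&\lesssim\|W\|_{2,3}\big(\|Z\|_{2,3}+\|W\|_{2,3}\big)+\|\tilde G\|_{1,2}\lesssim M^2\la t\ra^{-1},\\
\|\mathcal F\|_{2,2}&\lesssim\|W\|_{\infty,2}\big(\|Z\|_{2,3}+\|W\|_{2,3}\big)+\|\tilde G\|_{2,2}\lesssim M^2\la t\ra^{-\frac32}.
\end{align*}

Fix a component $j$. In this paragraph $|\cdot|_2$ is the norm of $H^2(\R)$ in $x_3$, at fixed $(t,x_h)$. Let $y=|Y_j|_2$. Take the $H^2(\R)$ inner product of the $j$-th equation of \eqref{Y} with $Y_j$. By \eqref{a4},
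\begin{equation}\label{pt}
\tfrac12(\p_t-\nu_j\Delta_h)y^2+\nu_j|\nabla_hY_j|_2^2\le y\,p,\qquad p:=C|W|_2\,y+|\mathcal F|_2 .
\end{equation}
For $\epsilon>0$, let $y_\epsilon=(y^2+\epsilon^2)^{1/2}$. Since $|\nabla_hy_\epsilon|\le|\nabla_hY_j|_2$, \eqref{pt} implies $(\p_t-\nu_j\Delta_h)y_\epsilon\le p$. The function $y_\epsilon$ is a bounded classical subsolution. Comparing it with the solution of the heat equation and letting $\epsilon\to0$, we find
\[
y(t)\le e^{\nu_jt\Delta_h}y(0)+\int_0^te^{\nu_j(t-s)\Delta_h}p(s)\dd s .
\]
Integration in $x_h$ gives
\[
\|Y(t)\|_{1,2}\lesssim\|Y(0)\|_{1,2}+\int_0^t\big(\|W\|_{2,2}\|Y\|_{2,2}+\|\mathcal F\|_{1,2}\big)\dd s\lesssim\delta+M^2\ell(T).
\]
By Bernstein's inequality in $x_h$, it follows that $\|P_tY(t)\|_{2,2}\lesssim\Gamma\la t\ra^{-1/2}$.

Next, integrating \eqref{pt} itself in $x_h$ gives
\[
\frac{\mathrm d}{\mathrm dt}\|Y\|_{2,2}^2+\mu\|\nabla_hY\|_{2,2}^2\lesssim\|W\|_{\infty,2}\|Y\|_{2,2}^2+\|\mathcal F\|_{2,2}\|Y\|_{2,2}\lesssim M^3\la t\ra^{-2}.
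\]
Since $\|Y(0)\|_{2,2}\lesssim\delta$, Lemma \ref{Lsp} applies with $H=C\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}
We have $\p_3W=Y+Z-\mathcal KW$. By \eqref{d4} and Lemmas \ref{Llow}, \ref{LZ} and \ref{LY},
\[
M\lesssim M_1+\|Y\|_{X_2}+\|Z\|_{X_2}\lesssim\Gamma\le\delta+\epsilon_0^{1/2}M .
\]
Fix $\epsilon_0$ small. Then \eqref{apriori} implies $M\le C_1\delta$, and we may take $C_1$ so large that this bound also holds at $T=0$. Let $c_0=\epsilon_0/(4C_1)$. If $\delta$ is small and $T\le e^{c_0/\delta}$, then $\ell(T)\le2c_0/\delta$. So the bound $M\le C_1\delta$ improves \eqref{apriori} to $M\ell(T)\le\epsilon_0/2$.

Since $M$ is continuous in $T$, we conclude that $M\le C_1\delta$ whenever $T<T^*$ and $T\le e^{c_0/\delta}$. By \eqref{crit}, $T^*>e^{c_0/\delta}$. The stated estimates follow from the definition of $M_1$ and \eqref{d3}. \qed

\section{Finite time blow-up of solutions}\label{S3}

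In this section $(\rho,\bv)$ is a strong solution on $[0,T]$, and $(a_0,\bv_0)$ is supported in $\{|x|\le R\}$. No smallness is assumed. Let
\[
g(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)},\qquad\Pi=P(\rho)-P(1)-a=(\gamma-1)g(\rho),\qquad\mathcal E=\frac12\rho|\bv|^2+g(\rho).
\]
The function $g$ is convex, with $g(1)=g'(1)=0$ and $g''(1)=1$. Therefore
\begin{equation}\label{g}
\min\{a^2,|a|\}\lesssim g,\qquad|a|\lesssim\Pi^{\frac12}(1+\Pi)^{\frac12}.
\end{equation}
Since $\rho g'-g=P-P(1)$, the equations give
\begin{equation}\label{loc}
\p_t\mathcal E+\dv\big((\mathcal E+P-P(1))\bv\big)=\mu\bv\cdot\Delta_h\bv .
\end{equation}
All terms are integrable for a strong solution. Hence
\begin{equation}\label{E0}
\int_{\R^3}\mathcal E(t)\dd x+\mu\int_0^t\|\nabla_h\bv\|_{L^2}^2\dd s=E_0:=\int_{\R^3}\mathcal E(0)\dd x .
\end{equation}
The reflection $(x_3,v_3)\mapsto(-x_3,-v_3)$ preserves \eqref{NS} and exchanges $Q^+(r)$ with $Q^-(-r)$.

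\subsection{Vertical speed of propagation}
\begin{lemm}\label{Lfs}
The perturbation $(a,\bv)$ vanishes on $\{x_3\ge R+t\}$.
\end{lemm}
\begin{proof}
Fix $c>1$ and let $q=(\mathcal E+P-P(1))v_3$. Near the rest state, $q=av_3$ and $\mathcal E=\frac12(a^2+|\bv|^2)$ up to cubic terms. So there is $\epsilon>0$ such that $q\le c\,\mathcal E$ wherever $|(a,\bv)|\le\epsilon$. By uniform continuity, there is $t_*>0$ such that $(a,\bv)$ changes by at most $\epsilon$ in $L^\infty$ during any time interval of length $t_*$.

Suppose that $(a,\bv)(t_0)$ vanishes on $\{x_3\ge R+ct_0\}$. Then $q\le c\,\mathcal E$ on this set for $t_0\le t\le t_0+t_*$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta$ and $\vartheta'$ bounded, and positive exactly on $(0,\infty)$. Evaluate it at $x_3-R-ct$. For such $t$, \eqref{loc} gives
\[
\frac{\mathrm d}{\mathrm dt}\int\vartheta\,\mathcal E\dd x=\int\vartheta'\,(q-c\,\mathcal E)\dd x-\mu\int\vartheta\,|\nabla_h\bv|^2\dd x\le0 .
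\]
Thus $(a,\bv)(t)$ vanishes on $\{x_3\ge R+ct\}$. Iterate from $t_0=0$, and then let $c\downarrow1$.
\end{proof}

\subsection{Estimate of the pressure along the sound front}
Fix $0\le\omega\in C_c^\infty(\R)$ and $\epsilon>0$. Define $\Psi$ by
\[
\Psi''(y)=\omega(y)+\epsilon e^y,\qquad\Psi(-\infty)=\Psi'(-\infty)=0 .
\]
Then
\begin{equation}\label{Psi}
0<\Psi+\Psi'\lesssim\Psi''\lesssim e^y\quad\text{for }y\le R .
\end{equation}
In this subsection, constants depend only on $\mu,\gamma,R$ and $\Psi$. In space-time integrals, $\Psi$ and its derivatives are evaluated at $y=x_3-t$. Put
\begin{equation}\label{J}
J=\int_{\R^3}\Psi'(x_3)(a_0+\rho_0v_{0,3})\dd x=\int_\R\Psi''(r)Q^+(r)\dd r .
\end{equation}
Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$. For $K,\tau\ge1$, set
\begin{gather*}
s_\tau=\frac{t+|x_h|^2/K^2}\tau,\qquad\chi_\tau=\eta(s_\tau)^6,\\
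I(\tau)=\iint\Pi\,\Psi''\chi_\tau\dd x\dd t,\qquad I^*(\tau)=\iint_{\{s_\tau\ge1/2\}}\Pi\,\Psi''\chi_\tau\dd x\dd t .
\end{gather*}

\begin{lemm}\label{Lkey}
Let $T_0=\max\{1,2R^2,E_0\}$. There is a constant $C_*$ such that, for all $K\ge1$ and $T_0\le\tau\le T$,
\begin{equation}\label{key}
J+I(\tau)\le C_*\Big(\frac{E_0}K+K\sqrt{I^*(\tau)}\Big).
\end{equation}
\end{lemm}
\begin{proof}
Write $\chi=\chi_\tau$, $L=K\sqrt\tau$ and $\phi=\Psi(x_3-t)\chi$. The cutoff is supported in $\{t\le\tau,\ |x_h|\le L\}$, and
\begin{equation}\label{chi}
\begin{gathered}
\frac{|\nabla_h\chi|^2}\chi+|\nabla_h^2\chi|+|\nabla_h^3\chi|\lesssim L^{-2},\\
|\chi_t|+|\chi_{tt}|+|\Delta_h\chi|+|\Delta_h\chi_t|\lesssim\tau^{-1}\chi^{\frac12}\mathbf 1_{\{s_\tau\ge1/2\}} .
\end{gathered}
\end{equation}
By Lemma \ref{Lfs}, all integrals below are over $\{y\le R\}$. In view of \eqref{Psi}, $\phi$ and its derivatives are admissible test functions.

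Since $\bv=\bmm-a\bv$, the system can be written as
\[
\p_ta+\dv\bmm=0,\qquad\p_t\bmm+\dv(\rho\bv\otimes\bv)+\nabla(a+\Pi)=\mu\Delta_h(\bmm-a\bv).
\]
Test the second equation with $\nabla\phi$ and the first with $\phi_t+\mu\Delta_h\phi$, and subtract. The space-time integrals that are linear in $\bmm$ cancel. Because $\tau\ge2R^2$, at $t=0$ we have $\chi=1$, with vanishing derivatives, on the support of the data. So the initial terms add up to $J$, and
\begin{equation}\label{id}
J+\iint\Big(\Pi\Delta\phi+\rho\,\nabla^2\phi(\bv,\bv)-\mu a\bv\cdot\nabla\Delta_h\phi\Big)=\iint a\,(\phi_{tt}+\mu\Delta_h\phi_t-\Delta\phi).
\end{equation}

We begin with the right-hand side. The terms containing $\Psi''$ cancel, and
\[
\phi_{tt}+\mu\Delta_h\phi_t-\Delta\phi=-\Psi'(2\chi_t+\mu\Delta_h\chi)+\Psi(\chi_{tt}+\mu\Delta_h\chi_t-\Delta_h\chi).
\]
By \eqref{g}, \eqref{Psi}, \eqref{chi} and the Cauchy--Schwarz inequality, the right-hand side of \eqref{id} is at most
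\[
\frac C\tau\sqrt{I^*(\tau)}\Big(\iint_{\{t\le\tau,\,|x_h|\le L,\,y\le R\}}\Psi''(1+\Pi)\Big)^{\frac12}\le\frac C\tau\sqrt{I^*(\tau)}\,(\tau L^2+\tau E_0)^{\frac12}\le CK\sqrt{I^*(\tau)} .
\]

On the left-hand side, $\Pi\Delta\phi\ge\Pi\Psi''\chi-CL^{-2}\Pi$. Completing the square in $v_3$ gives
\begin{align*}
\nabla^2\phi(\bv,\bv)&=\Psi''\chi v_3^2+2\Psi'v_3\,\bv_h\cdot\nabla_h\chi+\Psi\,\nabla_h^2\chi(\bv_h,\bv_h)\\
&\ge-\Big(\frac{(\Psi')^2}{\Psi''}\frac{|\nabla_h\chi|^2}\chi+\Psi|\nabla_h^2\chi|\Big)|\bv_h|^2\ge-CL^{-2}|\bv|^2 .
\end{align*}
By \eqref{E0}, the first two terms in the integral therefore contribute at least $I(\tau)-CE_0/K^2$.

It remains to treat the viscous term, for which $|\nabla\Delta_h\phi|\lesssim L^{-2}\mathbf 1_{\{|x_h|\le L\}}$. Where $\rho\ge\frac12$, \eqref{g} gives
\[
|a||\bv|\le\tfrac12\rho|\bv|^2+\frac{a^2}{2\rho}\lesssim\mathcal E .
\]
This region contributes $O(E_0/K^2)$.

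For the region of low density, fix $(t,x_3)$ and let $\Sigma=\{x_h:\rho<\frac12\}$. Then $|\Sigma|\lesssim\int g\dd x_h$, and $|a|\le1$ on $\Sigma$. Write $L^p_h=L^p(\R^2)$. By the inequalities of H\"older and Ladyzhenskaya,
\[
\|\bv\|_{L^2_h}\lesssim\|\sqrt\rho\,\bv\|_{L^2_h}+|\Sigma|^{\frac14}\|\bv\|_{L^2_h}^{\frac12}\|\nabla_h\bv\|_{L^2_h}^{\frac12}.
\]
Hence $\|\bv\|_{L^2_h}\lesssim\|\sqrt\rho\,\bv\|_{L^2_h}+|\Sigma|^{1/2}\|\nabla_h\bv\|_{L^2_h}$, and
\[
\int_{\Sigma\cap\{|x_h|\le L\}}|\bv|\dd x_h\lesssim\min\{|\Sigma|^{\frac12},L\}\,\|\bv\|_{L^2_h}\lesssim|\Sigma|^{\frac12}\|\sqrt\rho\,\bv\|_{L^2_h}+L|\Sigma|^{\frac12}\|\nabla_h\bv\|_{L^2_h}.
\]
Integrate in $x_3$ and $t$, and use \eqref{E0}. The contribution of this region is at most
\[
CL^{-2}(\tau E_0+L\sqrt\tau E_0)\le CE_0/K .
\]
Inserting these bounds into \eqref{id} proves \eqref{key}.
\end{proof}

We draw two consequences from \eqref{key}.

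\begin{lemm}\label{Lup}
If $J>0$ and $K=\max\{1,2C_*E_0/J\}$, then $T\le T_0\exp(2C_*^2K^2/J)$.
\end{lemm}
\begin{proof}
We may assume that $T>T_0$. Following \cite{IS}, let $\mathcal Y(\tau)=\int_{T_0}^\tau I^*(r)\,r^{-1}\dd r$. For fixed $(t,x)$ and $r\le\tau$ we have $\chi_r\le\chi_\tau$. The set of $r$ with $\frac12\le s_r\le1$ has measure at most $\ln2$ with respect to $\mathrm dr/r$. Hence $\mathcal Y(\tau)\le I(\tau)$.

By \eqref{key} and the choice of $K$, for almost every $\tau\in(T_0,T)$,
\[
\big(\tfrac J2+\mathcal Y(\tau)\big)^2\le C_*^2K^2I^*(\tau)=C_*^2K^2\tau\,\mathcal Y'(\tau).
\]
Integrating, we obtain $\ln(T/T_0)\le2C_*^2K^2/J$.
\end{proof}

\begin{lemm}\label{Lgl}
If the strong solution exists for all time, then for every $0\le\omega\in C_c^\infty(\R)$,
\begin{equation}\label{gl}
\int_\R\omega(r)Q^+(r)\dd r+\int_0^\infty\!\!\int_{\R^3}\omega(x_3-t)\,\Pi\dd x\dd t\le0 .
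\end{equation}
\end{lemm}
\begin{proof}
Take first $K=1$. Since $I^*\le I$, \eqref{key} shows that $I(\tau)$ is bounded. By monotone convergence, $I_\infty:=\iint\Pi\Psi''$ is finite.

Now fix any $K\ge1$. As $\tau\to\infty$, dominated convergence gives $I(\tau)\to I_\infty$ and $I^*(\tau)\to0$. So $J+I_\infty\le C_*E_0/K$. Letting $K\to\infty$, we get $J+I_\infty\le0$. Finally, use \eqref{J} and $\Psi''\ge\omega$, and let $\epsilon\to0$. This is allowed because $Q^+$ is bounded and vanishes for $r\ge R$.
\end{proof}

\subsection{Backward uniqueness of the rest state}
The next lemma uses a weight that is convex in time, as in Lees and Protter \cite{LP}.

\begin{lemm}\label{Lbu}
Let $(a,\bv)\in C([0,t_1];H^4)$ solve \eqref{NS} with $\inf\rho>0$. If $(a,\bv)(t_1)=0$, then $(a_0,\bv_0)=0$.
\end{lemm}
\begin{proof}
Let $\varphi(t)=\frac12(1+t)^2$, $\tau\ge1$ and $0\le t_0<t_1$. We first show that every $U\in C^1([t_0,t_1];H^2)$ vanishing at both end points satisfies
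\begin{equation}\label{car}
\|e^{\tau\varphi}U\|_{L^2(t_0,t_1;L^2)}\le C_2\|e^{\tau\varphi}(\p_t+\mathcal A)U\|_{L^2(t_0,t_1;L^2)},
\end{equation}
where $C_2$ depends only on an upper bound for $t_1$.

Consider a scalar equation $z'+\lambda z=f$ with $\lambda\in\mathbb C$ and $z(t_0)=z(t_1)=0$. Write $\|z\|_\tau=\|e^{\tau\varphi}z\|_{L^2(t_0,t_1)}$ and $\tilde z=e^{\tau\varphi}z$. Expanding the square and integrating the cross term by parts gives
\[
\|f\|_\tau^2=\|\tilde z'+i(\operatorname{Im}\lambda)\tilde z\|_{L^2}^2+\|(\operatorname{Re}\lambda-\tau\varphi')\tilde z\|_{L^2}^2+\tau\|\tilde z\|_{L^2}^2 .
\]
Consequently,
\begin{equation}\label{sc}
\|z\|_\tau\le\tau^{-\frac12}\|f\|_\tau,\qquad|\operatorname{Re}\lambda|\,\|z\|_\tau\le(2+t_1)\tau^{\frac12}\|f\|_\tau .
\end{equation}
This settles the two scalar blocks in \eqref{symb}.

The eigenvalues of $A_\xi$ satisfy $\lambda_1+\lambda_2=\beta$ and $\lambda_1\lambda_2=|\xi|^2$. Order them so that $\operatorname{Re}\lambda_2\ge\beta/2$. By Schur's theorem, a unitary change of basis reduces this block to
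\[
z_1'+\lambda_1z_1=f_1-nz_2,\qquad z_2'+\lambda_2z_2=f_2 .
\]
The Frobenius norm is unitarily invariant, so $|n|^2=2|\xi|^2+\beta^2-|\lambda_1|^2-|\lambda_2|^2\le\beta^2$. By \eqref{sc}, $|n|\,\|z_2\|_\tau\lesssim\tau^{1/2}\|f_2\|_\tau$. Applying \eqref{sc} again gives $\|(z_1,z_2)\|_\tau\lesssim\|(f_1,f_2)\|_\tau$, uniformly in $\xi$ and $\tau$. Plancherel's theorem yields \eqref{car}.

Suppose now that the data are nonzero. We may take $t_1>0$ to be the first time at which $W$ vanishes. In \eqref{W}, put the differentiated factors in $L^\infty$. This gives $\|\mathcal N\|_{L^2}\lesssim\|W\|_{H^4}\|W\|_{L^2}$. Since $W(t)\to0$ in $H^4$ as $t\to t_1$, we can choose $t_0<t_1$ such that $C_2\|\mathcal N\|_{L^2}\le\frac12\|W\|_{L^2}$ on $[t_0,t_1]$.

Let $t_2\in(t_0,t_1)$, and let $\zeta(t)$ be smooth with $\zeta(t_0)=0$ and $\zeta=1$ on $[t_2,t_1]$. Applying \eqref{car} to $\zeta W$ and absorbing $\zeta\mathcal N$, we obtain
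\[
\|e^{\tau\varphi}W\|_{L^2(t_2,t_1;L^2)}\le2C_2\,e^{\tau\varphi(t_2)}\|\zeta'W\|_{L^2(t_0,t_2;L^2)} .
\]
Letting $\tau\to\infty$ gives $W=0$ on $(t_2,t_1]$. This contradicts the choice of $t_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}
(i) By reflection, we may assume that $Q^+(r)>0$ for some $r$. Since $Q^+$ is continuous, it is positive on an interval. Take $\omega\not\equiv0$ supported in this interval, and take $\epsilon$ small. Then $J>0$ by \eqref{J}. Lemma \ref{Lup} bounds the existence time of every strong solution in terms of the data, and any larger number serves as $T_1$.

(ii) Suppose that $T^*=\infty$. By (i), $Q^+(-R)\le0$ and $Q^-(R)\le0$. The sum of these two numbers is $2\int a_0\dd x\ge0$, so both vanish. Thus $Q^+=0$ on $(-\infty,-R]$.

Apply \eqref{gl} with all $\omega$ supported in $(-\infty,-R)$. It gives $\Pi=0$, that is $\rho=1$, on $\{x_3<t-R\}$. By reflection, $\rho=1$ also on $\{x_3>R-t\}$. Therefore $\rho\equiv1$ for $t>R$.

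For $t>R$ the continuity equation gives $\dv\bv=0$. The divergence of the momentum equation then gives $\sum_{i,j}\p_i\p_j(v_iv_j)=0$. Test this identity with $|x|^2\eta(|x|^2/L^2)$. The Hessian of this function is bounded uniformly in $L$ and converges pointwise to twice the identity as $L\to\infty$. Hence $\int|\bv|^2\dd x=0$.

So $(a,\bv)=0$ for $t>R$. By Lemma \ref{Lbu} the data vanish, which is a contradiction. \qed

\section{Lifespan of small solutions}\label{S4}

\begin{proof}[Proof of Theorem \ref{Th3}]
The lower bound follows from Theorem \ref{Th1}. For the upper bound, we may assume by reflection that the first sign condition holds. As in the proof of Theorem \ref{Th2} (i), choose $\Psi$, independent of $\delta$, such that
\[
J_1=\int_{\R^3}\Psi'(x_3)(a_1+v_{1,3})\dd x>0 .
\]
Then $J=\delta J_1+O(\delta^2)$ and $E_0=O(\delta^2)$, while $R$ and $C_*$ do not depend on $\delta$. For small $\delta$ we therefore have $J\ge\delta J_1/2$, $T_0=\max\{1,2R^2\}$, and $K=1$ in Lemma \ref{Lup}. That lemma gives
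\[
T^*\le T_0\exp\Big(\frac{4C_*^2}{J_1\delta}\Big)\le e^{C/\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co}]
(i) Approximate the given data in $H^N$ by smooth data with positive density, supported in some ball $\{|x|\le R\}$. Add to $a_0$ an arbitrarily small nonzero function $0\le a_*\in C_c^\infty(\{x_3>R\})$. The new data satisfy $Q^+(R)>0$, so Theorem \ref{Th2} (i) applies.

(ii) Suppose that the supremum stays bounded along a sequence $(\varepsilon_1,\varepsilon_2)\to(0,0)$. By \eqref{eps}, the time derivatives are bounded in $L^\infty(0,T_1;L^2)$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\rho^\varepsilon-1,\bv^\varepsilon)$ converges in $C([0,T_1];H^{7/4}_{\rm loc})$ and weakly-$*$ in $L^\infty(0,T_1;H^2)$. This suffices to pass to the limit in the conservative form of \eqref{eps}, and the density stays bounded below. The limit is a strong solution of \eqref{NS} on $[0,T_1]$, contrary to Theorem \ref{Th2} (i).
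\end{proof}

\begin{appendices}
\section{Some useful inequalities}\label{App}

We use the classical Moser estimates \cite[Chapter 2]{Majda}. For $|\alpha|\le N$,
\begin{equation}\label{moser}
\|[\p^\alpha,f]u\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|u\|_{H^{N-1}}+\|\nabla f\|_{H^{N-1}}\|u\|_{L^\infty},\qquad\|\Phi(u)\|_{H^N}\lesssim\|u\|_{H^N}.
\end{equation}
The last constant depends on $\Phi$ and on the range of $u$. The first bound in the next lemma is the product estimate that is used in \cite{GWX} together with the horizontal heat kernel.

\begin{lemm}
Let $k\ge0$ be an integer. For functions $f,u$ on $\R^3$,
\begin{gather}
\|fu\|_{1,0}\lesssim\|f\|_{2,1}\|u\|_{2,0},\qquad\|fu\|_{1,2}\lesssim\|f\|_{2,2}\|u\|_{2,2},\qquad\|fu\|_{2,2}\lesssim\|f\|_{\infty,2}\|u\|_{2,2},\label{a1}\\
\|\p_3f\,\p_3u\|_{2,2}\lesssim\|f\|_{\infty,2}\|u\|_{2,3}+\|f\|_{2,3}\|u\|_{\infty,2},\label{a2}\\
\|f\|_{\infty,k}+\|\nabla_hf\|_{2,k}\lesssim\|f\|_{2,k}^{\frac13}\|\Lambda_h^{3/2}f\|_{2,k}^{\frac23},\qquad\|\nabla_hf\|_{L^\infty}\lesssim\|\Lambda_h^{3/2}f\|_{H^2}.\label{a3}
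\end{gather}
For real functions $f,u$ on $\R$,
\begin{equation}\label{a4}
|(fu',u)_{H^2(\R)}|\lesssim\|f\|_{H^2(\R)}\|u\|_{H^2(\R)}^2 .
\end{equation}
\end{lemm}
\begin{proof}
The bounds \eqref{a1} and \eqref{a2} follow from Leibniz's rule in $x_3$, the embedding $H^1(\R)\subset L^\infty(\R)$, and H\"older's inequality in $x_h$. The same rule and embedding give \eqref{a4}, after integrating $fu'''u''$ by parts.

For \eqref{a3}, split the horizontal Fourier inversion integral at $|\xi_h|=\lambda$. This gives
\[
\|f\|_{\infty,k}\lesssim\lambda\|f\|_{2,k}+\lambda^{-\frac12}\|\Lambda_h^{3/2}f\|_{2,k},
\]
and we optimize in $\lambda$. The bound for $\|\nabla_hf\|_{2,k}$ is H\"older's inequality in $\xi_h$. The last bound follows from the Cauchy--Schwarz inequality, since $|\xi_h|^{-1}(1+|\xi|^2)^{-2}$ is integrable on $\R^3$.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}\footnotesize
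\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier. Fluids with anisotropic viscosity. \emph{M2AN Math. Model. Numer. Anal.}, 34:315--335, 2000.
\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi. Singularity formation for Burgers equation with transverse viscosity. arXiv:1803.07826.
\bibitem{FHWW1} Z. Feng, G. Hong, Y. Wang and J. Wu. Preprint on the barotropic compressible Navier--Stokes equations with eddy diffusion, 2025. Quoted here from \cite[Section 1.2]{FHWW2}.
\bibitem{FHWW2} Z. Feng, G. Hong, Y. Wang and J. Wu. Global stability and nonlinear asymptotics for the three-dimensional compressible Navier--Stokes--Fourier system with horizontal shear viscosity. arXiv:2611.24332.
\bibitem{GHPW} J. Gao, X. Hu, L. Peng and J. Wu. Nonlinear stability of a background magnetic field for the 3D compressible MHD equations with anisotropic dissipation. arXiv:2607.06910.
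\bibitem{GPWY} J. Gao, L. Peng, J. Wu and Z. Yao. Global uniform regularity and vanishing vertical viscosity limit for the compressible Navier--Stokes equations in the half-space. arXiv:2605.23233.
\bibitem{GWX} S. Gao, J. Wu and F. Xie. Global uniform regularity and large time behavior of solutions to three dimensional compressible MHD equations with vanishing vertical magnetic resistivity in half space. arXiv:2607.19710.
\bibitem{Hay} K. Hayakawa. On nonexistence of global solutions of some semilinear parabolic differential equations. \emph{Proc. Japan Acad.}, 49:503--505, 1973.
\bibitem{IS} M. Ikeda and M. Sobajima. Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method. \emph{Nonlinear Anal.}, 182:57--74, 2019.
\bibitem{JWY} R. Ji, J. Wu and W. Yang. Stability and optimal decay for the 3D Navier--Stokes equations with horizontal dissipation. \emph{J. Differential Equations}, 290:57--77, 2021.
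\bibitem{JZ} Z. Jin and Y. Zhou. Formation of finite-time singularities for nonlinear elastodynamics with small initial disturbances. arXiv:1904.01796.
\bibitem{Kato} T. Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.}, 13:135--148, 1972.
\bibitem{LS} N.-A. Lai and N. M. Schiavone. Lifespan estimates for the compressible Euler equations with damping via Orlicz spaces techniques. arXiv:2211.11377.
\bibitem{LP} M. Lees and M. H. Protter. Unique continuation for parabolic differential equations and inequalities. \emph{Duke Math. J.}, 28:369--382, 1961.
\bibitem{Majda} A. Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.
\bibitem{MN} A. Matsumura and T. Nishida. The initial value problem for the equations of motion of viscous and heat-conductive gases. \emph{J. Math. Kyoto Univ.}, 20:67--104, 1980.
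\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid II: singularity formation. \emph{Ann. of Math.}, 196:779--889, 2022.
\bibitem{Paicu} M. Paicu. \'Equation anisotrope de Navier--Stokes dans des espaces critiques. \emph{Rev. Mat. Iberoam.}, 21:179--235, 2005.
\bibitem{Ped} J. Pedlosky. \emph{Geophysical Fluid Dynamics}. Springer, second edition, 1987.
\bibitem{Sch} M. E. Schonbek. $L^2$ decay for weak solutions of the Navier--Stokes equations. \emph{Arch. Rational Mech. Anal.}, 88:209--222, 1985.
\bibitem{S85} T. C. Sideris. Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.}, 101:475--485, 1985.
\bibitem{S91} T. C. Sideris. The lifespan of smooth solutions to the three-dimensional compressible Euler equations and the incompressible limit. \emph{Indiana Univ. Math. J.}, 40:535--550, 1991.
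\bibitem{S26} T. C. Sideris. Lifespan bounds and super-classical propagation for weak solutions of the three-dimensional compressible Euler equations. arXiv:2607.20290.
\bibitem{Xin} Z. Xin. Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density. \emph{Comm. Pure Appl. Math.}, 51:229--240, 1998.
\bibitem{XZ} L. Xu and P. Zhang. Enhanced dissipation for the third component of 3D anisotropic Navier--Stokes equations. arXiv:2107.06453.
\bibitem{Zh} Q. S. Zhang. A blow-up result for a nonlinear wave equation with damping: the critical case. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333:109--114, 2001.
\end{thebibliography}
\end{document}
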